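# A short proof of the Handel–Mosher theorem on finite lamination subgroups of Out(Fₙ)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Handel and Mosher constructed hyperbolic actions with WWPD elements for certain finite lamination subgroups of $\mathrm{Out}(F_n)$. This is one of the two halves of their second bounded cohomology alternative. We give a short proof of a stronger statement: every finite lamination subgroup is virtually abelian or virtually maps onto a torsion-free acylindrically hyperbolic group. The proof needs no flaring estimates, no combination theorem, no disintegration of abelian subgroups and no subgroup decomposition theorem.

## 1. Introduction

Let $F$ be a free group of finite rank $n\ge2$. Each $\phi\in\mathrm{Out}(F)$ has a finite set $\mathcal L(\phi)$ of attracting laminations [BFH00]. A subgroup $\Gamma\le\mathrm{Out}(F)$ is a *finite lamination subgroup* if $\mathcal L(\Gamma)=\bigcup_{\phi\in\Gamma}\mathcal L(\phi)$ is finite. Let $\mathrm{IA}_n(\mathbb Z/3)$ be the kernel of the action of $\mathrm{Out}(F)$ on $H_1(F;\mathbb Z/3)$.

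Suppose a group acts on a hyperbolic space $\mathcal S$, and let $\gamma$ be a loxodromic element with endpoint pair $\partial\gamma=(\gamma^-,\gamma^+)$.

- The element $\gamma$ is *WWPD* if the orbit of $\partial\gamma$ is discrete in the space of ordered pairs of distinct points of $\partial\mathcal S$.
- It is *strongly axial* if there are a quasi-isometric embedding $\ell:\mathbb R\to\mathcal S$ and a homomorphism $\tau:\mathrm{Stab}(\partial\gamma)\to\mathbb R$ with $\psi\ell(s)=\ell(s+\tau(\psi))$ for all $\psi$ and $s$.

The main theorem of [HM, Part II] is the following.

**Theorem C (Handel–Mosher).** *Let $\Gamma\le\mathrm{IA}_n(\mathbb Z/3)$ be a finitely generated finite lamination subgroup that is not virtually abelian. Suppose that $\Gamma$ has virtually abelian image in $\mathrm{Out}(A)$ for each proper free factor $A$ whose conjugacy class it fixes. Then some finite index normal subgroup $N\lhd\Gamma$ acts on a hyperbolic space so that:*

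1. *every element of $N$ is elliptic or loxodromic;*
2. *the action is nonelementary, that is, there are two loxodromic elements with no common endpoint;*
3. *every loxodromic element of $[N,N]$ is strongly axial and WWPD.*

Together with [HM, Part I], which we do not revisit, this shows that a finitely generated subgroup of $\mathrm{Out}(F)$ is virtually abelian or has a copy of $\ell^1$ in its second bounded cohomology.

### Previous work

The only proof of Theorem C that I know is the original one. It first passes from $\mathrm{Out}$ to $\mathrm{Aut}$, using weak attraction theory and the subgroup decomposition theorem [HM20]. In the main case it then suspends a relative train track map, proves flaring estimates, and applies the Mj–Sardar combination theorem. Finally it builds an action on the suspension using the Feighn–Handel theory of abelian subgroups.

Later, Genevois and Horbez [GH] proved that $\mathrm{Aut}(F)$ is acylindrically hyperbolic. Using projection complexes, they showed that conjugation by a sufficiently filling element of $F$ is loxodromic for an acylindrical action. That result does not by itself give Theorem C. One still has to lift to an automorphism group, and the lift need not contain a filling element.

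### What is new

**Theorem 1.** *Let $\Gamma\le\mathrm{Out}(F)$ be any finite lamination subgroup that is not virtually abelian.*

*(a) Some finite index subgroup of $\Gamma$ maps onto a torsion-free acylindrically hyperbolic group.*

*(b) The conclusion of Theorem C holds for $\Gamma$, with (3) valid for every loxodromic element of $N$.*

So finite generation and the hypothesis on free factors are unnecessary. The main step is a general statement about automorphism groups.

**Theorem 2.** *Let $G\le\mathrm{Aut}(F)$ preserve a nonabelian subgroup $J\le F$, possibly of infinite rank. Suppose that every inner automorphism of $J$ is the restriction of an element of $G$. Then some finite index subgroup of $G$ maps onto a torsion-free acylindrically hyperbolic group.*

The proof has three parts.

- In §3 we shrink $F$ until $J$ contains an element $g$ such that the length of $\Phi(g)$ controls the size of $\Phi$, for every automorphism $\Phi$.
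- In §4 we build a hyperbolic graph from the translates of one clopen subset of $\partial F$, and show that a power of $g$ is WPD on it. This proves Theorem 2.
- In §5 we use the Kolchin theorem to lift a finite index subgroup of $\Gamma$ to a group as in Theorem 2.

No result of [HM], [HM20] or [GH] is used.

### Credit for ideas

The use of filling elements [KL] and of a limiting tree follows [GH]. The conclusion of Proposition 5 is essentially their theorem for free groups, here with a different and direct proof. Lemma 3 is a variant of an argument of Takahasi [Ta]. The graph in §4 draws on strongly separated hyperplanes [BC], contact graphs and their variants [Ha, Ge], Bowditch's annulus systems [Bo, Su], and Manning's bottleneck criterion [Ma]. The homomorphisms in Lemma 6 are the prefix and suffix maps of [BFH05].

## 2. Conventions and quoted results

We identify $F$ with $\mathrm{Inn}(F)$, so that $\Phi x\Phi^{-1}=\Phi(x)$. This is compatible with the actions on the Cantor set $\partial F$. We often use that a nonabelian subgroup of $F$ has trivial centralizer in $F$.

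Fix a basis of $F$, with Cayley tree $T$. For $x\in F$, let $|x|$ be its word length and $\|x\|$ its translation length in $T$. For $\Phi\in\mathrm{Aut}(F)$ put
$$|\Phi|=\max_{a\text{ in the basis}}|\Phi(a)|,\qquad \|\Phi\|=\min_{x\in F}|x\Phi|.$$
Then $\|\Phi\|\ge1$, and a bound on $\|\Phi\|$ leaves only finitely many outer classes.

A loxodromic element $g$ of a group acting on a hyperbolic space with base point $w$ is *WPD* if for each $r$ there is a $k$ such that only finitely many group elements move both $w$ and $g^kw$ by at most $r$. An outer automorphism is *UPG* if it grows polynomially and acts unipotently on $H_1(F;\mathbb Z)$. A subgroup is UPG if all its elements are.

Beyond elementary facts about trees and hyperbolic spaces, we use the following.

**(Q1) Bounded cancellation** [BFH97, Lemma 3.1]. If a vertex $y$ of $T$ lies on the geodesic between $p,q\in F\cup\partial F$, then $\Phi(y)$ lies within $n|\Phi|$ of the geodesic between $\Phi(p)$ and $\Phi(q)$.

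**(Q2) Limit trees** [CM, Pa, GL]. If $\|\Phi_i\|\to\infty$, then a subsequence of the functions $x\mapsto\|\Phi_i(x)\|/\|\Phi_i\|$ converges to the length function of a minimal action of $F$ on an $\mathbb R$-tree with cyclic arc stabilizers and no global fixed point. Point stabilizers of such an action have rank at most $n$.

**(Q3) Acylindrical actions** [Os, Theorems 1.1 and 1.2]. A group that is not virtually cyclic and has a loxodromic WPD element on some hyperbolic space is *acylindrically hyperbolic*: it has a nonelementary acylindrical action on a geodesic hyperbolic space. A group acting acylindrically on such a space has bounded orbits, or is virtually cyclic and contains a loxodromic element, or acts nonelementarily.

**(Q4) Torsion and solvable subgroups.** The group $\mathrm{IA}_n(\mathbb Z/3)$ is torsion-free ([BT] and Minkowski's lemma). Solvable subgroups of $\mathrm{Out}(F)$ and $\mathrm{Aut}(F)$ are virtually abelian [BFH04].

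**(Q5) Expansion factors** [BFH00, §3.1, Corollaries 3.3.1 and 5.7.6]. We have $\gamma\mathcal L(\phi)=\mathcal L(\gamma\phi\gamma^{-1})$. For each attracting lamination $\Lambda$ there is a homomorphism $\mathrm{PF}_\Lambda:\mathrm{Stab}(\Lambda)\to\mathbb Z$ that is nonzero on each $\phi$ with $\Lambda\in\mathcal L(\phi)$. If $\phi\in\mathrm{IA}_n(\mathbb Z/3)$ and $\mathcal L(\phi)=\emptyset$, then $\phi$ is UPG.

**(Q6) The Kolchin theorem** [BFH05, Theorem 1.1]. Let $L\le\mathrm{Out}(F)$ be finitely generated and UPG. There are a connected graph $\Delta$ with fundamental group $F$ and oriented edges $E_1,\dots,E_m$, and vertex-fixing maps $f_\psi:\Delta\to\Delta$ representing the elements $\psi\in L$, such that:

- $f_\psi f_\chi$ is homotopic to $f_{\psi\chi}$ relative to the vertices;
- $f_\psi(E_i)=v_iE_iu_i$, where $u_i,v_i$ are closed paths in $\Delta_{i-1}$ that depend on $\psi$.

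Here $\Delta_i$ is the union of all the vertices and $E_1,\dots,E_i$.

The original proof also uses bounded cancellation, (Q4) and (Q5). In place of (Q6) it uses the later theory of [HM20], which rests on a relative Kolchin theorem. Our additional inputs are the general facts (Q2) and (Q3).

## 3. Dominant elements

Call $g\in F$ *dominant* if
$$\|\Phi(g)\|\ge\|\Phi\|\qquad\text{for all }\Phi\in\mathrm{Aut}(F).$$
Positive powers of a dominant element are dominant. The next two lemmas show that a nonabelian subgroup contains a dominant element once the ambient free group is suitably shrunk.

**Lemma 3.** *Let $G\le\mathrm{Aut}(F)$ preserve a subgroup $J\le F$. There are finitely generated subgroups $H,B$ of $F$ with $H\le J\le B$ such that $B$ has finite $G$-orbit, and $H$ lies in no proper subgroup of $B$ of rank at most $\operatorname{rank}B$.*

*Proof.* For finitely generated $H\le F$, let $r(H)\le n$ be the least rank of a subgroup containing $H$. Let $\mathcal B(H)$ be the set of subgroups of that rank containing $H$.

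This set is finite. Indeed, if $B\in\mathcal B(H)$, the image of the based Stallings graph of $H$ in that of $B$ carries a free factor of $B$ containing $H$. By minimality of the rank, this factor is $B$. So $B$ is carried by one of the finitely many quotients of a fixed finite labelled graph.

Choose a finitely generated $H\le J$ with $r(H)$ maximal and, subject to that, with $\#\mathcal B(H)$ minimal. Adjoining an element of $J$ to $H$ then changes neither $r(H)$ nor $\mathcal B(H)$. Hence $\mathcal B(H)$ is exactly the set of subgroups of rank $r(H)$ that contain $J$, and so $G$ permutes it. Take $B\in\mathcal B(H)$ minimal under inclusion. ∎

**Lemma 4.** *If a finitely generated subgroup $H\le F$ lies in no proper subgroup of rank at most $n$, then $H$ contains a dominant element.*

*Proof.* Fix a finite generating set of $H$, and let $\Omega$ be the set of nontrivial products of at most two generators. We claim that there is an integer $C$ with
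$$\|\Phi\|\le C\max_{h\in\Omega}\|\Phi(h)\|\qquad\text{for all }\Phi.\tag{1}$$
If not, (Q2) gives a tree in which all elements of $\Omega$ are elliptic. By Serre's lemma $H$ fixes a point. The stabilizer of this point is a proper subgroup of rank at most $n$, a contradiction.

Put $M=(3n+1)C$. The hypothesis implies that $H$ is not cyclic. In its core graph, any oriented edge can therefore be joined to any other by a reduced path, so any finitely many reduced paths occur in a single reduced circuit. Choose $g\in H$ whose circuit contains the $M$-th power of the circuit of each $h\in\Omega$.

Let $\Phi$ be an automorphism. We may assume that $|\Phi|=\|\Phi\|$. Take $h$ attaining the maximum in (1). The axis of $g$ contains vertices $x$ and $y\in[x,gx]$ with $y=h_1^Mx$ for a conjugate $h_1$ of $h$. By (Q1), $\Phi(x)$ is within $n\|\Phi\|$ of the axis of $\Phi(g)$, and $\Phi(y)$ is within $n\|\Phi\|$ of $[\Phi(x),\Phi(g)\Phi(x)]$. Therefore
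$$(3n+1)\|\Phi\|\le M\|\Phi(h)\|\le d(\Phi(x),\Phi(y))\le\|\Phi(g)\|+3n\|\Phi\|.$$
So $g$ is dominant. ∎

## 4. A hyperbolic graph of walls

**Proposition 5.** *If $g\in F$ is dominant, then $\mathrm{Aut}(F)$ acts on a hyperbolic graph so that a positive power of $g$ is loxodromic and WPD.*

*Proof.* Write $V^*=\partial F\setminus V$. Two subsets $V,V'$ of $\partial F$ *cross* if each of $V,V^*$ meets each of $V',V'^*$.

**Step 1: the walls.** Let $\Sigma$ be a finite generating set of $\mathrm{Aut}(F)$ with $1\notin\Sigma$. The action on $\partial F$ is faithful, so each $\sigma\in\Sigma$ moves infinitely many points. For each $\sigma$ choose four pairs $(p,\sigma p)$, so that all the points chosen are distinct from each other and from the endpoints $g^\pm$.

Choose a clopen set $U$ with $g^-\in U$ and $g^+\notin U$ such that, for each $\sigma$, the four pairs realize the four possible patterns of membership in $U$. Then $U$ crosses $\sigma U$ for every $\sigma\in\Sigma$.

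The sets $\Phi U$, for $\Phi\in\mathrm{Aut}(F)$, and their complements are the *half-spaces*. A *wall* is a pair $[V]=\{V,V^*\}$ of half-spaces, called its *sides*. Since $\Sigma$ generates, any two walls are joined by a finite *crossing sequence*, in which consecutive walls cross.

A wall that neither equals nor crosses $[V]$ has a side properly contained in $V$ or in $V^*$, and only one of these occurs. We say that it *lies in* $V$ or $V^*$ accordingly. A wall lying in $V$ does not cross a wall lying in $V^*$.

For half-spaces, write $V\ll V'$ if $V\subsetneq V'$ and no wall crosses both. This is equivalent to $V'^*\ll V^*$. A set that crosses two nested sets crosses every set between them, so
$$V_0\subseteq V\ll V'\subseteq V_1\quad\Longrightarrow\quad V_0\ll V_1.\tag{2}$$

**Step 2: $U\ll g^kU$ for large $k$.** North–south dynamics gives $U\subsetneq g^kU$ for large $k$.

Say that a ball $D\subset T$ *supports* $V$ if every line from $V$ to $V^*$ meets $D$. Sets supported by disjoint balls do not cross. Indeed, an edge between the balls divides $\partial F$ into two parts, and each set, or its complement, is contained in the part on the side of its own ball.

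Since $U$ is clopen, it is supported by the ball of some radius $R$ about $1$. By (Q1), $\Phi U$ is supported by the ball of radius $(R+n)|\Phi|$ about $1$. Changing $\Phi$ within its outer class only translates $\Phi U$. So $\Phi U$ is supported by a ball of radius $(R+n)\|\Phi\|$ about some vertex $x$.

Suppose that $\Phi^{-1}U$ crosses both $U$ and $g^kU$. Then $U$ crosses both $\Phi U$ and $\Phi(g)^k\Phi U$. Hence $x$ and $\Phi(g)^kx$ both lie within $R+(R+n)\|\Phi\|$ of $1$. By dominance,
$$k\|\Phi\|\le k\|\Phi(g)\|\le d(x,\Phi(g)^kx)\le(4R+2n)\|\Phi\|.$$
This is impossible when $k>4R+2n$, which proves Step 2.

Replace $g$ by a large power and put $U_i=g^iU$. Then $U_i\ll U_{i+1}$ for all $i\in\mathbb Z$.

**Step 3: the graph.** A wall is *deep in* $V$ if it has a side $P\ll V$. Let $X$ be the graph whose vertices are the walls, in which two distinct walls are adjacent unless, for some half-space $V$, one is deep in $V$ and the other is deep in $V^*$. The group $\mathrm{Aut}(F)$ acts on $X$.

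Let $W,W'$ be distinct and nonadjacent. They have sides $P\ll P'$. Consider chains
$$P=V_0\ll V_1\ll\dots\ll V_k=P'.$$
Fix a crossing sequence from $W$ to $W'$. For $0<i<k$, the first wall of the sequence that does not lie in $V_i$ must cross $V_i$. No wall crosses two of the $V_i$, so $k$ is bounded.

Take a longest chain. If $[V_i]$ and $[V_{i+1}]$ were nonadjacent, we could insert a half-space between $V_i$ and $V_{i+1}$. So the walls $[V_i]$ form a path $p$ from $W$ to $W'$, and $X$ is connected.

Every vertex at distance at least $2$ from $[V]$ is deep in exactly one of $V,V^*$, and no edge joins a vertex of one kind to a vertex of the other. For $0<i<k$, the wall $W$ is deep in $V_i$ and $W'$ is deep in $V_i^*$. Hence *every* path from $W$ to $W'$ passes within distance $1$ of each vertex of $p$.

Apply this to a geodesic from $W$ to $W'$. Consecutive vertices of $p$ give vertices of the geodesic at most $3$ apart, so each vertex of the geodesic is within $2$ of a vertex of $p$. It is therefore within $3$ of every path from $W$ to $W'$. Thus geodesic triangles are uniformly slim, and $X$ is hyperbolic.

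**Step 4: $g$ is loxodromic.** Suppose that $W$ is deep in $U_i$ and $W'$ is adjacent to $W$. The wall $W'$ equals or crosses at most one of $[U_{i+1}]$ and $[U_{i+2}]$. So it lies in $U_j$ or $U_j^*$ for some $j\in\{i+1,i+2\}$. In the second case (2) would make it deep in $U_i^*$, contrary to adjacency. So it lies in $U_j$, and is deep in $U_{i+3}$.

Put $w_i=[U_i]=g^iw_0$. Induction, and the symmetric argument for complements, give for each integer $r\ge0$
$$d(W,w_i)\le r\quad\Longrightarrow\quad W\text{ is deep in }U_{i+3r+1}\text{ and in }U_{i-3r-1}^*.\tag{3}$$
Since $w_k$ is deep in $U_j$ only when $j>k$, we get $d(w_0,w_k)\ge k/3$. So $g$ is loxodromic.

**Step 5: $g$ is WPD.** Let $E(r,k)$ be the set of automorphisms that move both $w_0$ and $w_k$ by at most $r$. We first show that, for $j=3r+1$, *the set $E(r,2j)$ meets each coset of $F$ in a finite set.*

Let $\Phi\in E(r,2j)$. By (3), $\Phi w_0$ has a side in $U_j$ and $\Phi w_{2j}$ has a side in $U_j^*$. These two walls have only one pair of disjoint sides, so
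$$\Phi U_0\subset U_j,\qquad \Phi U_{2j}^*\subset U_j^*.$$
Suppose these inclusions hold for $x_i\Phi$, with infinitely many distinct $x_i\in F$. A subsequence of $(x_i)$ converges to a constant on the complement of one point of $\partial F$. The sets $\Phi U_0$ and $\Phi U_{2j}^*$ are infinite, so this constant lies in both of the closed sets $U_j$ and $U_j^*$. This is a contradiction.

Now, given $r$, put $r'=2r+d(w_0,w_1)$ and $k=2(3r'+1)$. If $\Phi\in E(r,k)$, then $\Phi(g)=\Phi g\Phi^{-1}$ lies in the finite set $E(r',k)\cap F$. By dominance, $\|\Phi\|$ is bounded. So $E(r,k)$ meets only finitely many cosets of $F$. Being a subset of $E(r',k)$, it meets each in a finite set. Hence it is finite. ∎

**Proof of Theorem 2.** Take $H\le J\le B$ from Lemma 3. The free group $B$ is nonabelian. By Lemma 4, applied in $B$, some $g\in J$ is dominant in $B$.

Let $G_0\le G$ be the finite index subgroup that preserves $B$ and acts trivially on $H_1(B;\mathbb Z/3)$. Its image $Q\le\mathrm{Aut}(B)$ is torsion-free by (Q4).

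The elements $c\in J$ whose conjugation action on $J$ is induced by some $\Phi\in G_0$ form a finite index subgroup $J_0\le J$. For such $c$ and $\Phi$, the automorphism $\Theta=c^{-1}\Phi|_B$ of $B$ fixes $J$ pointwise. Dominance gives $\|\Theta^i\|\le\|g\|$ for all $i$, so $\Theta$ has finite order in $\mathrm{Out}(B)$. By (Q4) it is inner. It centralizes the nonabelian group $J$, so it is trivial. Thus $J_0\le Q$.

It follows that $Q$ is not virtually cyclic and contains a positive power of $g$. Apply Proposition 5 to this power, restrict the action to $Q$, and use (Q3). ∎

## 5. Lifting to Aut(F)

For $L\le\mathrm{Out}(F)$, let $\widehat L$ be its preimage in $\mathrm{Aut}(F)$.

A *twist* of $L$ is a homomorphism $\rho:L\to F$ with nonabelian image such that each $\psi\in L$ has a representative $t_\rho(\psi)\in\mathrm{Aut}(F)$ that agrees on $\rho(L)$ with conjugation by $\rho(\psi)$. This representative is unique, so $t_\rho$ is a homomorphism. The group $F$ acts freely on the set of twists by conjugation.

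A *companion* of $\rho$ is a subgroup of $F$ of one of two kinds:

- a nontrivial cyclic subgroup fixed pointwise by $t_\rho(L)$;
- the image of a twist $\rho'\ne\rho$ with $t_{\rho'}=t_\rho$.

A twist is *essential* if it has a companion. For example, let $u\in\langle a,b\rangle$ act on $F=\langle a,b,c\rangle$ by conjugating $a$ and $b$ and fixing $c$. Then $\rho(u)=u$ is a twist with companion $\langle c\rangle$.

We show that essential twists exist and fall into finitely many conjugacy classes. The stabilizer of one will be the lift we need.

### Finitely generated UPG groups

Let $L$ be finitely generated and UPG. Take $\Delta$ as in (Q6) with the fewest vertices.

*The lowest edge at each vertex is a loop.* For suppose that the lowest edge $E_r$ at $p$ joins $p$ to $q\ne p$. Slide all other edge ends at $p$ along $E_r$ to $q$, and delete $E_r$ and $p$. Only edges $E_j$ with $j>r$ change, each into a path $\alpha E_j\beta$ with $\alpha,\beta$ in $\Delta_{j-1}$. So the action of $L$ on homotopy classes of paths between the remaining vertices still has the form (Q6). This contradicts minimality.

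In particular $\Delta$ has at most $n$ vertices, and so $m<2n$.

Let $\widetilde\Delta_i$ be the preimage of $\Delta_i$ in the universal cover $\widetilde\Delta$. Lifting the maps $f_\psi$ gives an action of $\widehat L$ on the vertices of $\widetilde\Delta$ that extends the action of $F$. By (Q6), it permutes the components of each $\widetilde\Delta_i$. It also permutes the oriented lifts of $E_i$, viewed as edges joining components of $\widetilde\Delta_{i-1}$. Since $F$ acts simply transitively on these lifts, *each $\psi\in L$ has exactly one representative fixing a given edge.*

For a component $Y$ of $\widetilde\Delta_i$, let $F_Y$ be its stabilizer in $F$. For $i\ge1$, let $T_Y$ be the tree obtained from $Y$ by collapsing each component of $\widetilde\Delta_{i-1}$ in it. The group $F_Y$ acts on $T_Y$ with trivial edge stabilizers. Distinct components of $\widetilde\Delta_i$ have trivially intersecting stabilizers. So an element of $\widehat L$ that preserves a nontrivial subgroup of $F_Y$ preserves $Y$ and acts on $T_Y$.

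Let $L(r)$ be the subgroup of those $\psi$ for which $f_\psi$ fixes $E_1,\dots,E_r$, up to homotopy relative to the vertices. Thus $L(0)=L$ and $L(m)=1$.

**Lemma 6.** *For $1\le r\le m$ there are homomorphisms $\rho_\pm:L(r-1)\to F$ with $\ker\rho_-\cap\ker\rho_+=L(r)$. The restriction of either one to any subgroup on which it has nonabelian image is an essential twist.*

*Proof.* Let $e$ be a lift of $E_r$, joining components $Y_-\ne Y_+$ of $\widetilde\Delta_{r-1}$. Put $A_\pm=F_{Y_\pm}$. For $\psi\in L(r-1)$, let $t(\psi)$ be the representative fixing $e$. It preserves $Y_\pm$ and covers the identity there. So it acts on $Y_\pm$ as a deck transformation $\rho_\pm(\psi)\in A_\pm$.

The maps $\rho_\pm$ are homomorphisms, and $t(\psi)$ acts on $A_\pm$ as conjugation by $\rho_\pm(\psi)$. Both $\rho_\pm(\psi)$ are trivial exactly when $t(\psi)$ fixes both endpoints of $e$, that is, when $\psi\in L(r)$.

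Suppose that $\rho_+(L')$ is nonabelian for a subgroup $L'$; the other case is symmetric. Then $\rho_+|_{L'}$ is a twist. Also $A_-\ne1$: if $E_r$ is a loop then $A_-$ is conjugate to $A_+$, and otherwise each endpoint of $E_r$ carries a loop of $\Delta_{r-1}$.

If $\rho_-(L')$ is abelian, it centralizes a nontrivial element of $A_-$, and $t(L')$ fixes that element. If not, $\rho_-|_{L'}$ is a twist with the same representatives $t(\psi)$, and it differs from $\rho_+|_{L'}$ because $A_-\cap A_+=1$. In both cases there is a companion. ∎

**Lemma 7.** *A finitely generated UPG group $L$ has at most $4n$ conjugacy classes of essential twists.*

*Proof.* Let $\rho$ be an essential twist, and put $t=t_\rho$ and $J=\rho(L)$. Choose the least $i$ such that, for some component $Y$ of $\widetilde\Delta_i$, the group $F_Y$ contains both $J$ and a companion $J'$. Then $1\le i\le m$.

Both $J$ and $J'$ are nontrivial, finitely generated and $t(L)$-invariant. So $t(L)$ acts on $T_Y$ and preserves their unique minimal subtrees $M$ and $M'$. Each of these is either a single vertex or the union of the axes of the group.

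*The tree $M$ is a vertex.* Suppose not. It is not a line, since $J$ is nonabelian and edge stabilizers are trivial. The element $\rho(\psi)^{-1}t(\psi)$ commutes with $J$, so it preserves every oriented axis of $J$. There is more than one axis, so it fixes them all pointwise. Thus
$$t(\psi)=\rho(\psi)\quad\text{on }M,\qquad\text{for all }\psi\in L.$$
In particular each axis of $J$ is the axis of an element of $t(L)$, and so lies in the $t(L)$-invariant subtree $M'$. Hence $M\subseteq M'$, and $J'$ is not cyclic. So $J'=\rho'(L)$ for a twist $\rho'\ne\rho$ with $t_{\rho'}=t$. The same argument gives $t(\psi)=\rho'(\psi)$ on $M'$. As edge stabilizers in $F_Y$ are trivial, $\rho=\rho'$, a contradiction.

So $M$ is a vertex $v$, that is, a component of $\widetilde\Delta_{i-1}$. It is fixed by $t(L)$. By the choice of $i$, the group $F_v$ contains $J$ but no companion of $\rho$.

*The group $t(L)$ fixes a second vertex.* If $J'=\langle a\rangle$, it fixes $av\ne v$. If $J'=\rho'(L)$, the preceding argument with $\rho$ and $\rho'$ exchanged shows that $M'$ is a vertex, and $M'\ne v$.

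Hence $t(L)$ fixes an edge $e$ at $v$. The pair $(e,v)$ determines $\rho$. Indeed, $t(\psi)$ is the representative of $\psi$ fixing $e$. And $\rho$ is the only twist with these representatives and with image in $F_v$, since the image of another would be a companion. The construction is compatible with conjugation, and the possible pairs $(e,v)$ fall into $2m<4n$ orbits under $F$. ∎

### The lift

**Proposition 8.** *Suppose that $\Gamma\le\mathrm{Out}(F)$ has a normal UPG subgroup $K$ that is not solvable. Then a finite index subgroup of $\Gamma$ is isomorphic to a group $G\le\mathrm{Aut}(F)$ satisfying the hypothesis of Theorem 2.*

*Proof.* Since $K$ need not be finitely generated, we pass to a limit. For $D\le K$, call a homomorphism $D\to F$ a *stable twist* if its restriction to every sufficiently large finitely generated subgroup is an essential twist. Here "sufficiently large" means containing some fixed finite set. By uniqueness of the representatives, a stable twist is a twist of $D$.

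Two stable twists that are conjugate on every finitely generated subgroup are conjugate, because the conjugating element is unique once the image is nonabelian. So by Lemma 7, $D$ has at most $4n$ conjugacy classes of stable twists.

*Some term $D$ of the derived series of $K$ has a stable twist.* Write $K$ as an increasing union of finitely generated groups $L_k$, and choose a graph as above for each. After passing to a subsequence, all the graphs have the same number $m$ of edges. Fix a nonprincipal ultrafilter on the indices, to which "almost all" will refer. Define subgroups
$$K(r)=\{\psi\in K:\psi\in L_k(r)\text{ for almost all }k\}.$$
Then $K(0)=K$ and $K(m)=1$. As $K$ is not solvable, there is a least $r\ge1$ such that $K(r)$ contains no term of the derived series. Choose a term $D\le K(r-1)$, and $a,b\in D$ with $[a,b]\notin K(r)$.

For almost all $k$, one of the two homomorphisms $L_k(r-1)\to F$ of Lemma 6 is nontrivial on $[a,b]$. Call it $\rho_k$. Let $L\le D$ be finitely generated and contain $a$ and $b$. For almost all $k$, the restriction $\rho_k|_L$ is defined and is an essential twist of $L$. By Lemma 7, almost all of these restrictions lie in one conjugacy class.

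Apply this first to $L=\langle a,b\rangle$, and conjugate the $\rho_k$ so that the pair $(\rho_k(a),\rho_k(b))$ is the same for almost all $k$. This pair has trivial centralizer. So for each $L$, the restriction $\rho_k|_L$ is itself the same for almost all $k$. These restrictions fit together to give a stable twist $\rho$ of $D$.

*The stabilizer of $\rho$.* Since $D\lhd\Gamma$, the group $\widehat\Gamma$ acts on the stable twists of $D$ by
$$(\Phi\cdot\rho)(\psi)=\Phi\bigl(\rho(\phi^{-1}\psi\phi)\bigr),$$
where $\phi$ is the outer class of $\Phi$. The normal subgroup $F$ acts freely, with finitely many orbits. So the stabilizer $G$ of $\rho$ projects isomorphically onto a finite index subgroup of $\Gamma$.

The group $G$ preserves the nonabelian group $J=\rho(D)$. For $\chi\in D$ we have
$$(t_\rho(\chi)\cdot\rho)(\psi)=\rho(\chi)\,\rho(\chi^{-1}\psi\chi)\,\rho(\chi)^{-1}=\rho(\psi).$$
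So $G$ contains $t_\rho(D)$, which induces all inner automorphisms of $J$. ∎

## 6. Proof of Theorem 1

**(a)** Let $\Gamma_0\lhd\Gamma$ be the finite index subgroup that acts trivially on the finite set $\mathcal L(\Gamma)$ and on $H_1(F;\mathbb Z/3)$. Put $K=[\Gamma_0,\Gamma_0]$, which is normal in $\Gamma$.

For each $\Lambda\in\mathcal L(\Gamma)$, the homomorphism $\mathrm{PF}_\Lambda$ is defined on $\Gamma_0$ and vanishes on $K$. By (Q5), elements of $K$ have no attracting laminations, and $K$ is UPG. If $K$ were solvable, $\Gamma$ would be virtually abelian by (Q4). So Proposition 8 and Theorem 2 apply.

**(b)** By (a), a finite index subgroup of $\Gamma$ maps onto a torsion-free group with a nonelementary acylindrical action on a geodesic hyperbolic space $\mathcal S$. Let $N$ be the normal core of that subgroup in $\Gamma$, and let $Q$ be the image of $N$. Then $N$ acts on $\mathcal S$ through $Q$.

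The action of $Q$ is still acylindrical, and it is nonelementary because $Q$ has finite index. This is conclusion (2) of Theorem C. Conclusion (1) is (Q3) applied to cyclic subgroups. For conclusion (3), consider a loxodromic element of $N$, with image $q\in Q$, and fix $x\in\mathcal S$.

*It is strongly axial.* By (Q3), $\mathrm{Stab}_Q(\partial q)$ is virtually cyclic. Being torsion-free, it is infinite cyclic, with a loxodromic generator $z$. Concatenating the $\langle z\rangle$-translates of a geodesic $[x,zx]$ gives a quasi-isometric embedding $\ell:\mathbb R\to\mathcal S$ with $z\ell(s)=\ell(s+1)$. Take $\tau$ to be the homomorphism $\mathrm{Stab}_N(\partial q)\to\langle z\rangle\cong\mathbb Z$.

*It is WWPD.* The orbits of $\partial q$ under $N$ and $Q$ coincide. Suppose that $q_i\partial q\to\partial q$ with $q_i\in Q$. The quasi-geodesics $q_i\langle q\rangle x$ then uniformly fellow travel $\langle q\rangle x$, in the same direction, along longer and longer segments about $x$. Multiply each $q_i$ on the right by a suitable power of $q$, which does not change $q_i\partial q$. We obtain a constant $r$ such that, for each $k$ and all large $i$, the element $q_i$ moves both $x$ and $q^kx$ by at most $r$. By acylindricity the $q_i$ take finitely many values. So $q_i\partial q=\partial q$ for large $i$, and the orbit is discrete.

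This proves Theorem 1, and with it Theorem C. ∎

**Remark.** The Hyperbolic Action Theorem of [HM, Part II] also follows, without its hypothesis on invariant free factors. It concerns a group $G\le\mathrm{Aut}(F)$ that is not virtually abelian and has abelian image in $\mathrm{Out}(F)$. By (Q4), $J=G\cap F$ is nonabelian. So Theorem 2 and the argument for (b) apply to $G$.
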